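# Conversion of work into heat in a harmonic crystal: arbitrary dimension and vanishing noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a pinned harmonic crystal of side $n$ in any dimension, with velocity flips at rate $\gamma$, Langevin baths on one or two faces, and an arbitrary external force. We show that the mean energy profile stays within $O(1/(n\gamma\gamma_*))$ of the solution of a heat equation with a source, where $\gamma_*$ is the smallest bath coupling. The bound is uniform in time and in the rates. The hydrodynamic limit holds if and only if $n\gamma\gamma_*\to\infty$, and it holds in probability when $\gamma_*$ is bounded below. For a periodic force acting on a hypersurface we compute the source, which depends on the direction of the normal.

## 1. Introduction

A solid that is shaken at some of its atoms warms up, and the heat then diffuses to its surroundings. A microscopic derivation of this has to determine where the work becomes heat, and how much scattering is needed for the transport to be diffusive. Some scattering is indispensable, since a purely harmonic lattice conducts ballistically [13]. Random reversals of the velocities are a standard way to provide it.

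Komorowski, Lebowitz and Olla [6, 7] derived the heat equation for the mean energy of a pinned chain with a bath at one end and a periodic force at the other. They assume a fixed flip rate and, for the time-dependent problem, an entropy bound. With Simon [8] they stated the extension to two baths and a force in the interior. That article leaves dimensions $d\ge2$ open, and conjectures a boundary condition for a force acting on a hypersurface.

Later work treats the forced chain without pinning [9] and without flips [5]. On a ring with no bath and no force, convergence in probability was recently proved under a fourth moment assumption [10]. Quantitative estimates on the ring are known for large flip rates [11, 12]. Vanishing flip rates were considered in [1], for an infinite chain with a second noise. The $d$-dimensional conductivity appears in the stationary self-consistent model of [3].

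We prove the heat equation in every dimension, with an error bound, for any force and any initial law of finite energy. The rates may vanish as $n\to\infty$. With fixed bath couplings the result covers the whole range $\gamma\gg 1/n$, in which the mean free path is small compared with the crystal. If the bath coupling equals $\gamma$, as in [7], the exact threshold is $\gamma\gg n^{-1/2}$. We also settle the hypersurface problem of [8] for coordinate planes and for surfaces whose normal is almost everywhere irrational, such as spheres. The constant in the conjectured condition has to be replaced by a function of the normal.

Section 2 describes the model and Section 3 states the results. Section 4 contains the main new estimate, a bound on the time that energy spends near the baths, uniform in the rates. In Section 5 we combine it with the classical perturbed test function method, starting from a matrix form of the fluctuation–dissipation relation of [7]. Section 6 treats the hydrodynamic limit and Section 7 computes the work. Unpinned and anharmonic crystals are not considered.

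## 2. Description of the model

Let $d\ge1$, $n\ge5$, $\Lambda=\{0,\dots,n\}\times(\mathbb Z/n\mathbb Z)^{d-1}$ and $\Omega=[0,1]\times\mathbb T^{d-1}$. A configuration is $z=(q,p)\in\mathbb R^\Lambda\times\mathbb R^\Lambda$. We write $q_j,p_j$ for the restrictions to the layer $x_1=j$, and set $q_{-1}=q_0$, $q_{n+1}=q_n$. Let $\Delta_N$ be the corresponding discrete Laplacian and $K=\omega_0^2-\Delta_N$, with $\omega_0>0$. The energies are

$$\mathcal E_x=\tfrac12p_x^2+\tfrac12\omega_0^2q_x^2+\tfrac12\sum_{i=1}^d(q_x-q_{x-e_i})^2,\qquad H=\sum_x\mathcal E_x=\tfrac12|p|^2+\tfrac12q\cdot Kq .$$

The face $x_1=0$ is coupled with strength $\gamma_-$ to a bath at temperature $T_-\ge0$. The face $x_1=n$ is either coupled to a bath $(\gamma_+,T_+)$ or *insulated*. In the second case its sites undergo flips like those of the bulk, which is the convention of [7].

Let $\mathfrak B$ be the set of bath sites. Put $(\gamma_x,T_x)=(\gamma_\pm,T_\pm)$ on $\mathfrak B$, $\gamma_x=\gamma$ elsewhere, and $\Gamma=\operatorname{diag}(\gamma_x)$. The dynamics is $\dot q=p$ and

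$$dp_x=(-Kq+F(t))_x\,dt+\begin{cases}-2p_x(t-)\,dN_x(\gamma t),&x\notin\mathfrak B,\\ -2\gamma_xp_x\,dt+\sqrt{4\gamma_xT_x}\,dw_x,&x\in\mathfrak B.\end{cases}\tag{2.1}$$

The Poisson processes $N_x$, the Wiener processes $w_x$ and $z(0)$ are independent, and $\mathbb EH(z(0))<\infty$. The force $F(t)\in\mathbb R^\Lambda$ is deterministic and continuous.

All rates lie in $(0,\bar\gamma]$. Let $\gamma_*$ be the smallest bath coupling and $T^*$ the largest bath temperature, and set

$$\tau=\gamma n^2,\qquad \varepsilon=\frac1{n\gamma},\qquad \delta=\frac1{n\gamma\gamma_*}.$$

Up to the end of Section 5, the constants $c,C$ and those in $\lesssim$ depend only on $d,\omega_0,\bar\gamma$. In particular $1/n\lesssim\varepsilon\lesssim\delta$. In Sections 6 and 7 they may also depend on the data that are fixed as $n\to\infty$.

A *response* to the force is any solution $\bar z=(\bar q,\bar p)$ of

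$$\dot{\bar q}=\bar p,\qquad \dot{\bar p}=-K\bar q-2\Gamma\bar p+F.\tag{2.2}$$

For $F=0$ we call this the damped flow. With $\gamma_0=\min(\gamma,\gamma_*)$, the Lyapunov function $H+c\gamma_0\,q\cdot p$ shows that along the damped flow

$$H(t)\lesssim e^{-c\gamma_0t}H(0).\tag{2.3}$$

Hence a periodic force has a unique periodic response.

## 3. The macroscopic equations

Let $\omega(k)^2=\omega_0^2+4\sum_i\sin^2(k_i/2)$ and

$$D=\frac12\int_{[-\pi,\pi]^d}\frac{\sin^2k_1}{\omega(k)^2}\,\frac{dk}{(2\pi)^d}.$$

On the time scale $\tau$ the macroscopic equation is

$$\partial_tT=D\Delta T+\sigma_t,\qquad T=T_\pm\text{ on bath faces},\qquad \partial_1T=0\text{ on an insulated face}.\tag{3.1}$$

On the scale $n^2$ the diffusivity is $D/\gamma$, which for $d=1$ is the coefficient $D_\gamma$ of [8].

Let $\varphi_t=e^{tD\Delta}\varphi$, with the homogeneous version of these boundary conditions. Let $T_\circ(u)=T_-+(T_+-T_-)u_1$ if there are two baths, and $T_\circ=T_-$ otherwise. For measures $T_0$ and $\sigma_t$ on $\Omega$, the solution of (3.1) is defined by

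$$T_t(\varphi)=T_0(\varphi_t)+\int_\Omega(\varphi-\varphi_t)T_\circ\,du+\int_0^t\sigma_s(\varphi_{t-s})\,ds.\tag{3.2}$$

A source carried by the insulated face acts as a prescribed flux through it.

### 3.1. The error bound

Call $\varphi$ *admissible* if its extension, odd across the bath faces and even across an insulated face, is $C^4$. The extension is periodic with mean zero, so $\|\varphi_t\|_{C^4}\lesssim e^{-ct}\|\varphi\|_{C^4}$.

Fix a response $\bar z$, put $\zeta=z-\bar z$, and define

$$\mu_t=\frac1{n^d}\sum_x\mathbb E\,\mathcal E_x(\zeta(\tau t))\,\delta_{x/n},\qquad \sigma_t=\frac{2\gamma\tau}{n^d}\sum_x\bar p_x(\tau t)^2\,\delta_{x/n},\qquad \mathcal P=\sup_t\sigma_t(\Omega).$$

**Theorem 1.** *Suppose that $\delta\le1$, and let $T$ solve (3.1) with this source and with $T_0=\mu_0$. For every admissible $\varphi$,*

$$\sup_{t\ge0}|\mu_t(\varphi)-T_t(\varphi)|\le\frac{C}{n\gamma\gamma_*}\,\|\varphi\|_{C^4}\big(\mu_0(\Omega)+T^*+\mathcal P\big).$$

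### 3.2. The hydrodynamic limit

Now fix $T_\pm$ and let the rates and the force depend on $n$. Let $F$ be $\theta_n$-periodic, with periodic response $\bar z$. Assume that

$$\theta_n/\tau\to0,\qquad \sup_n\mathcal P<\infty,\qquad \sup_t n^{-d}H(\bar z(t))\to0,\tag{3.3}$$

and that the average of $\sigma_t$ over a period converges weakly to a measure $\sigma$. Let

$$\pi_t=n^{-d}\sum_x\mathcal E_x(z(\tau t))\,\delta_{x/n}$$

be the empirical energy. Assume that $\mathbb E\pi_0$ converges weakly to a finite measure $T_0$. Let $T$ solve (3.1) with data $T_0$ and $\sigma$.

**Theorem 2.**

*(i) If $n\gamma\gamma_*\to\infty$, then for all $\varphi\in C(\Omega)$ and $t_0>0$,*

$$\sup_{t\ge t_0}|\mathbb E\pi_t(\varphi)-T_t(\varphi)|\to0.\tag{3.4}$$

*After integration over a bounded time interval, $\mathcal E_x$ may be replaced by $p_x^2$.*

*(ii) If moreover $\inf_n\gamma_*>0$ and $\pi_0\to T_0$ in probability, then $\pi_t\to T_t$ in probability for every $t>0$.*

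*(iii) If $n\gamma\gamma_*\not\to\infty$, then (3.4) fails for $F=0$, $z(0)=0$ and suitable bath temperatures.*

### 3.3. The work of the force

Let $\mathcal F$ be smooth, real and $1$-periodic with mean zero. Let $\theta>0$, $0\le b\le\frac12$ and $A_n\subset\Lambda$. Take

$$F_x(t)=\frac{n^b}{\sqrt{\gamma n}}\,\mathcal F\Big(\frac t{n^b\theta}\Big)\mathbf 1_{A_n}(x).$$

This is the scaling of [8], with a factor $\gamma^{-1/2}$ that compensates for our unit of time. A static force of squared norm $o(n^d)$ may be added, since it affects neither $\bar p$ nor (3.3).

Put $\nu_\ell=2\pi\ell/\theta$. Let $\tilde\nu_\ell=\nu_\ell$ if $b=0$, and $\tilde\nu_\ell=0$ if $b>0$. Define $\kappa:\mathbb Z^d\to\mathbb R$ by

$$\hat\kappa(k)=\sum_y\kappa(y)e^{-ik\cdot y}=\sum_{\ell\in\mathbb Z}\frac{2\gamma\nu_\ell^2|\hat{\mathcal F}(\ell)|^2}{(\omega(k)^2-\tilde\nu_\ell^2)^2+4\gamma^2\tilde\nu_\ell^2}.$$

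For a unit vector $\mathbf n$ set

$$\mathbb W(\mathbf n)=\sum_{y\in\mathbb Z^d}\kappa(y)\,(1-|y\cdot\mathbf n|)_+=\frac1{2\pi}\int_{\mathbb R}\hat\kappa(s\mathbf n)\Big(\frac{\sin(s/2)}{s/2}\Big)^2ds.\tag{3.5}$$

**Theorem 3.** *Let $n\gamma\gamma_*\to\infty$, with $\gamma$ fixed in (a)–(c). In each case below, (3.3) holds and the source is as stated.*

*(a) Let $d\ge2$ and let $\mathcal S$ be a compact $C^2$ hypersurface without boundary in the interior of $\Omega$. Suppose that the points where its normal $\mathbf n(u)$ is parallel to an integer vector have zero area. If $A_n=\{x:\operatorname{dist}(x/n,\mathcal S)<1/(2n)\}$, then $\sigma=\mathbb W(\mathbf n(u))\,dS(u)$ on $\mathcal S$.*

*(b) If $A_n=\{x_1=[n\bar u]\}$ with $0<\bar u<1$, then $\sigma$ has density $\mathbb W(e_1)$ on the plane $u_1=\bar u$.*

*(c) If the right face is insulated and $A_n=\{x_1=n-j\}$ with $j\ge0$ fixed, then $\sigma$ gives the boundary condition*

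$$D\,\partial_1T|_{u_1=1}=\mathbb W_j:=\frac1{2\pi}\int_{-\pi}^\pi\hat\kappa(ke_1)\big(1+\cos((2j+1)k)\big)\,dk.$$

*(d) Let $A_n$ be as in (b), with $b=0$ and $\gamma\to0$. If no $\nu_\ell^2$ equals $\omega_0^2$ or $\omega_0^2+4$, then the density of $\sigma$ on the plane is*

$$\sum_{\ell:\ \omega_0^2<\nu_\ell^2<\omega_0^2+4}\frac{|\nu_\ell|\,|\hat{\mathcal F}(\ell)|^2}{\sqrt{(\nu_\ell^2-\omega_0^2)(\omega_0^2+4-\nu_\ell^2)}}.$$

In case (a) the normal derivative of $T$ drops by $\mathbb W(\mathbf n)/D$ across $\mathcal S$. This quantity does depend on $\mathbf n$. For instance, let $b>0$ and $\mathcal F\ne0$. Then $\kappa(y)$ is a positive multiple of $\int_0^\infty te^{-\omega_0^2t}\prod_ih_t(y_i)\,dt$, where $h_t$ is the heat kernel on $\mathbb Z$. Writing $y=(y_1,y')$, we get $\kappa(0,y')>\kappa(1,y')>0$, and (3.5) gives

$$\frac{d}{d\alpha}\Big|_{\alpha=0+}\mathbb W(e_1\cos\alpha+e_2\sin\alpha)=-\sum_{y'}|y_2|\big(\kappa(0,y')-\kappa(1,y')\big)<0 .$$

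The function is even in $\alpha$, so $\mathbb W$ has a corner at $e_1$.

In the same example $\mathbb W(e_1)<\mathbb W_0$. In [8] the value $\mathbb W_0$ is stated for every position of the force. It is correct at a free end, but in the interior it must be replaced by $\mathbb W(e_1)$, even when $d=1$.

### 3.4. The macroscopic stationary state

Since (3.4) is uniform in time, the limits $n\to\infty$ and $t\to\infty$ commute. The long-time profile solves $-D\Delta T_{ss}=\sigma$. With two baths and a forced plane of work density $\mathbb W$, it is

$$T_{ss}(u)=T_\circ(u)+\frac{\mathbb W}{D}\min\{u_1(1-\bar u),\ \bar u(1-u_1)\}.$$

## 4. The unforced dynamics

In this section and the next, $\delta\le1$.

### 4.1. Quadratic forms

Let $P_t=e^{tL}$ be the semigroup of (2.1) with $F=0$ and $T_\pm=0$, acting on quadratic forms $Q(z)$. Let $\iota_x$ be the configuration with $q=0$, $p_x=1$ and all other momenta zero. Then

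$$LQ=p\cdot\nabla_qQ-(Kq+2\Gamma p)\cdot\nabla_pQ+4\gamma\sum_{x\notin\mathfrak B}Q(\iota_x)p_x^2 .$$

The semigroup preserves positivity and is a contraction for $\|Q\|=\sup|Q|/H$.

Let $L_0$ be the generator of the closed crystal, which has flips at every site and no bath. Then

$$(L-L_0)Q=-\sum_{x\in\mathfrak B}\big[2(\gamma_x-\gamma)p_x\partial_{p_x}Q+4\gamma Q(\iota_x)p_x^2\big].\tag{4.1}$$

For a symmetric matrix $W$ put

$$H_W=\tfrac12p\cdot Wp+\tfrac12q\cdot WKq,\qquad G_W=\frac1{2\gamma}H_W+q\cdot Wp+\gamma\,q\cdot Wq.$$

Let $\Phi$ be diagonal and $J=[\Phi,K]$, which is antisymmetric. Direct differentiation gives

$$LH_\Phi=\tfrac12q\cdot Jp-2\sum_{x\in\mathfrak B}\gamma_x\Phi_{xx}p_x^2,\tag{4.2}$$

$$L(q\cdot\Phi p+q\cdot\Phi\Gamma q)=L_0(q\cdot\Phi p+\gamma\,q\cdot\Phi q)=p\cdot\Phi p-q\cdot\Phi Kq,\tag{4.3}$$

$$L_0\Big(H_\Phi+\frac{q\cdot Jp}{4\gamma}\Big)=-\frac1{8\gamma}\,q\cdot[J,K]q,\tag{4.4}$$

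$$L_0G_W=\sum_xW_{xx}p_x^2-q\cdot WKq+\frac1{4\gamma}\,q\cdot[W,K]p.\tag{4.5}$$

### 4.2. The energy near the boundary

Fix a small $a>0$, depending only on $d$ and $\omega_0$. Set

$$B_-=\sum_je^{-aj}(|q_j|^2+|p_j|^2),\qquad B_+=\sum_je^{-a(n-j)}(|q_j|^2+|p_j|^2).$$

With two baths let $B=B_-+B_+$ and $B'=0$. With one bath let $B=B_-$ and $B'=B_+$.

**Proposition 4.** *We have*

$$\int_0^\infty P_tH\,dt\lesssim\tau H,\qquad\int_0^\infty P_tB\,dt\lesssim\frac H{\gamma_*},\qquad\int_0^\infty P_tB'\,dt\lesssim nH.$$

*Proof.* Fix $t_0<\infty$ and an initial configuration with $H(z)=1$. Write

$$\langle Q\rangle=\int_0^{t_0}P_tQ(z)\,dt,\qquad h_j=\langle|q_j|^2+|p_j|^2\rangle .$$

We use repeatedly that $|\langle LQ\rangle|\le2\|Q\|$. For $Q=H$ this gives

$$\sum_{x\in\mathfrak B}\gamma_x\langle p_x^2\rangle\le1.\tag{4.6}$$

*Step 1: the bath controls the neighbouring layers.* We show that for some $a'\in(0,a]$,

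$$\langle B_-\rangle\lesssim\frac1{\gamma_*}+\gamma\sum_je^{-a'j}h_j.\tag{4.7}$$

The mirror image of this bound then holds at a right bath.

Let $\|u\|_a^2=\sum_je^{-aj}|u_j|^2$. We first claim that for all $u\in\mathbb C^\Lambda$ and $\nu\in\mathbb R$,

$$\|u\|_a^2\lesssim\mathbf 1_{\{\nu^2\ge\omega_0^2/2\}}|u_0|^2+(1+\nu^2)^{-2}\|(K-\nu^2)u\|_{a'}^2.\tag{4.8}$$

After a Fourier transform in $x_2,\dots,x_d$, the operator $K-\nu^2$ becomes $-\Delta_1-\lambda$. Here $\Delta_1$ is the one-dimensional Neumann Laplacian and $\nu^2-\lambda\in[\omega_0^2,\omega_0^2+4d]$. Put $g=(-\Delta_1-\lambda)u$, so that

$$u_{j+1}=(2-\lambda)u_j-u_{j-1}-g_j,\qquad u_{-1}=u_0 .$$

The transfer matrix has spectral radius one for $\lambda\in[0,4]$. Choose $r\in(0,\omega_0^2/2)$ so that its $j$-th power is $O(e^{aj/4})$ whenever $\operatorname{dist}(\lambda,[0,4])\le r$. For such $\lambda$ we have $\omega_0^2/2\le\nu^2\le C$ and

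$$|u_j|\lesssim e^{aj/4}|u_0|+\sum_{i<j}e^{a(j-i)/4}|g_i|.$$

Young's inequality gives $\|u\|_a\lesssim|u_0|+\|g\|_a$.

For the other $\lambda$, the inverse of $-\Delta_1-\lambda$ has norm at most $\min\{1/r,\ C/(1+\nu^2)\}$. Conjugation by $e^{-a'j/2}$ changes $\Delta_1$ by $O(a')$ in norm, as in the Combes–Thomas argument [4]. For small $a'$ it follows that $\|u\|_{a'}\lesssim(1+\nu^2)^{-1}\|g\|_{a'}$. This proves (4.8).

Now write $dp=-(Kq+2\Gamma p)\,dt+dM$, where $M$ is a martingale whose $x$-component has predictable variation at most $4\gamma p_x^2\,dt$. Let hats denote Fourier transforms over $[0,t_0]$, with $\hat M=\int_0^{t_0}e^{-i\nu t}dM$. Let $(\alpha,\alpha')=e^{-i\nu t_0}z(t_0)-z(0)$, which is bounded, and $\xi=\hat M-2\Gamma\hat p-\alpha'$. Then

$$\hat p=i\nu\hat q+\alpha,\qquad(K-\nu^2)\hat q=\xi-i\nu\alpha,\qquad(K-\nu^2)\hat p=i\nu\xi+K\alpha .$$

By (4.8),

$$\|\hat q\|_a^2+\|\hat p\|_a^2\lesssim|\hat p_0|^2+\|\Gamma\hat p\|_{a'}^2+\frac{1+\|\hat M\|_{a'}^2}{1+\nu^2}.$$

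For every $\nu$ we have $\mathbb E\|\hat M\|_{a'}^2\le4\gamma\sum_je^{-a'j}h_j$. Integrating in $\nu$ and using Plancherel's identity and (4.6), we obtain (4.7).

*Step 2: a quantity that varies slowly across the layers.* Let

$$s_j=|q_j|^2-q_{j-1}\cdot q_{j+1},\qquad c_j=q_j\cdot p_{j+1}-q_{j+1}\cdot p_j .$$

Identity (4.2) with $\Phi=\mathbf 1_{\{x_1\le j\}}$ and (4.6) give $|\langle c_j\rangle|\lesssim1$ for $0\le j<n$. Writing $\Gamma_j$ for the rate in layer $j$, we have

$$L\big(c_j-(\Gamma_j-\Gamma_{j+1})\,q_j\cdot q_{j+1}\big)=s_j-s_{j+1}-(\Gamma_j+\Gamma_{j+1})c_j .$$

Every partial sum over $j$ of the forms inside $L$ has norm $O(1)$. Hence $|\langle s_j-s_0\rangle|\lesssim1+\gamma j$.

Since $q_0\cdot(Kq)_0\ge s_0$, identity (4.3) for the layer $0$ gives $\langle s_0\rangle\le\langle|p_0|^2\rangle+C$. Therefore

$$\langle s_j\rangle\le C(\gamma_*^{-1}+\gamma j),\qquad0\le j\le n.\tag{4.9}$$

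*Step 3: equipartition on the scale $1/\gamma$.* Let $w_j$ be one of the weights $1$, $e^{-\eta\gamma j}$, $e^{-\eta\gamma(n-j)}$, regarded also as a diagonal matrix $w$. The constants below do not depend on the small parameter $\eta>0$. Put

$$\mathcal N=\sum_jw_jh_j,\qquad X=\frac1{\gamma\gamma_*}.$$

Define $(Vq)_j=q_j-\frac12(q_{j+2}+q_{j-2})$, with $q$ extended evenly about $-\frac12$ and $n+\frac12$. Then $V\ge0$, $V_{xx}=1$, and $V$ commutes with $K$. Thus $R=VK^{-1}\ge V/\|K\|$, so $R_{xx}\ge c$. The entries of $R$ decay exponentially, by the Neumann series for $K^{-1}$.

Take $W=\frac12(wR+Rw)$. The matrices

$$WK-wV=\tfrac12\big(R[w,K]+[V,w]\big),\qquad[W,K]=\tfrac12\big([w,K]R+R[w,K]\big)$$

have entries $O(\eta\gamma w_{x_1}e^{-c|x-y|})$. A shift of indices gives $|q\cdot wVq-\sum_jw_js_j|\lesssim\eta\gamma\sum_jw_j|q_j|^2$. So (4.5) yields

$$c\sum_jw_j\langle|p_j|^2\rangle\le\sum_jw_j\langle s_j\rangle+C\eta\mathcal N+\langle L_0G_W\rangle.$$

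We have $|\langle LG_W\rangle|\lesssim1/\gamma\lesssim X$. By (4.7), $w_0\langle B_-\rangle\lesssim\gamma(X+\mathcal N)$ once $\eta\bar\gamma\le a'$. By (4.1) and (4.6), the left bath therefore contributes to $|\langle(L-L_0)G_W\rangle|$ at most

$$\frac{Cw_0}\gamma\langle|p_0|^2\rangle^{1/2}\langle B_-\rangle^{1/2}\lesssim X^{1/2}(X+\mathcal N)^{1/2}.$$

The same bound holds for a right bath.

Finally, $q\cdot wKq\ge(\omega_0^2-C\eta)\,q\cdot wq$, so (4.3) gives $\mathcal N\lesssim1+\sum_jw_j\langle|p_j|^2\rangle$. Collecting these bounds and using (4.9),

$$\mathcal N\lesssim\sum_jw_j(\gamma_*^{-1}+\gamma j)+\eta\mathcal N+X^{1/2}(X+\mathcal N)^{1/2}.$$

As $\mathcal N$ is finite, we can fix $\eta$ small and conclude that

$$\mathcal N\lesssim X+\sum_jw_j(\gamma_*^{-1}+\gamma j).$$

*Step 4: conclusion.* Recall that $X=\delta n$ and $n/\gamma_*=\delta\tau$.

- For $w=1$ we get $\mathcal N\lesssim\tau$.
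- For $w_j=e^{-\eta\gamma j}$ we get $\mathcal N\lesssim X$, and (4.7) gives $\langle B_-\rangle\lesssim1/\gamma_*$. A right bath is treated symmetrically.
- For $w_j=e^{-\eta\gamma(n-j)}$ we get $\langle B_+\rangle\le\mathcal N\lesssim n$.

It remains to let $t_0\to\infty$. ∎

Since $P_tH$ decreases in $t$, the first bound gives $P_{C\tau}H\le H/2$. Setting $\mathcal R=\varepsilon H+\varepsilon\tau B+B'$, we thus have

$$P_{\tau t}H\le2e^{-ct}H,\qquad\int_t^\infty P_{\tau s}\mathcal R\,ds\lesssim\delta e^{-ct}H.\tag{4.10}$$

## 5. The heat equation

### 5.1. Corrected test functions

Write

$$\mathcal E(\varphi)=\sum_x\varphi(x/n)\mathcal E_x,\qquad \beta(\varphi)=2\sum_{x\in\mathfrak B}\gamma_x\varphi(x/n)p_x^2 .$$

In the next lemma, if there is an insulated face, the norms of $\varphi$ refer to its even extension across that face.

**Lemma 5.** *There are quadratic forms $Q_\varphi$, linear in $\varphi$, such that $\|Q_\varphi-\mathcal E(\varphi)\|\lesssim\varepsilon\|\varphi\|_{C^2}$ and*

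$$|\tau LQ_\varphi-\mathcal E(D\Delta\varphi)+\tau\beta(\varphi)|\lesssim\|\varphi\|_{C^3}\mathcal R .$$

*Proof.* Suppose first that there are two baths. We suppress the norms of $\varphi$.

Call a matrix *local of size $s$* if its entries are $O(se^{-c|x-y|})$. Call it a *boundary matrix of size $s$* if they carry the further factor $e^{-c\operatorname{dist}(x,\mathfrak B)}$. For small $a$, the associated quadratic forms are $O(s)H$ and $O(s)B$ respectively.

Let $\Phi$, $\Phi_{ij}$ and $\Psi$ be the diagonal matrices obtained by evaluating $\varphi$, $\partial_i\partial_j\varphi$ and $\tau^{-1}D\Delta\varphi$ at $x/n$. Let $V_{ij}$ and $R_{ij}$ be the convolution kernels with symbols

$$\tfrac12\sin k_i\sin k_j\qquad\text{and}\qquad\frac{\sin k_i\sin k_j}{2\omega(k)^2},$$

periodized in the transverse directions and restricted to $\Lambda$. They are symmetric and local of size one. Both $R_{ij}K$ and $KR_{ij}$ equal $V_{ij}$ up to a boundary matrix of size one. Define

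$$W=\frac1{2\tau}\sum_{i,j}(\Phi_{ij}R_{ij}+R_{ij}\Phi_{ij}),\qquad Q_\varphi=H_\Phi+\frac{q\cdot Jp}{4\gamma}+G_W-\frac12(q\cdot\Psi p+\gamma\,q\cdot\Psi q).$$

The form $Q_\varphi-H_\Phi$ has local coefficients of size $\varepsilon$, and $\|H_\Phi-\mathcal E(\varphi)\|\lesssim1/n$. This gives the first assertion.

By (4.3)–(4.5),

$$L_0Q_\varphi=H_\Psi-q\cdot\Big(\frac{[J,K]}{8\gamma}+WK\Big)q+\frac{q\cdot[W,K]p}{4\gamma}+\sum_x(W_{xx}-\Psi_{xx})p_x^2.\tag{5.1}$$

For $2\le x_1\le n-2$, with $e,e'$ running over the $2d$ unit lattice vectors,

$$([J,K]q)_x=\sum_{e,e'}\big(\varphi_{x+e+e'}-\varphi_{x+e}-\varphi_{x+e'}+\varphi_x\big)q_{x+e+e'},\qquad\varphi_x=\Phi_{xx}.$$

The other rows have entries $O(1/n)$. By Taylor's formula, both $-[J,K]/(8\gamma)$ and $WK$ equal $\tau^{-1}\sum_{i,j}\Phi_{ij}V_{ij}$, up to a local matrix of size $1/(n\tau)$ and a boundary matrix of size $\varepsilon$.

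Similarly, $\gamma^{-1}[W,K]$ is the sum of a local matrix of size $\varepsilon/\tau$ and a boundary matrix of size $\varepsilon^2$. The diagonal of $R_{ij}$ is $D\mathbf 1_{\{i=j\}}+O(e^{-cn})$, so $W_{xx}-\Psi_{xx}=O(e^{-cn}/\tau)$. Hence (5.1) gives

$$|\tau L_0Q_\varphi-\mathcal E(D\Delta\varphi)|\lesssim\varepsilon H+\varepsilon\tau B.$$

By (4.1), $(L-L_0)H_\Phi=-\beta(\varphi)$ and $|(L-L_0)(Q_\varphi-H_\Phi)|\lesssim\varepsilon B$. This completes the case of two baths.

If the right face is insulated, build the same matrices on the doubled slab $0\le x_1\le2n+1$. Evaluate the even extension of $\varphi$ at $(x_1/(n+\frac12),x_2/n,\dots,x_d/n)$. This change of mesh produces errors of the sizes already allowed.

The matrices $\Phi,\Psi,J,W,K$ commute with the reflection $x\mapsto x^*$ about $x_1=n+\frac12$. Restrict them to even vectors, that is, replace $M_{xy}$ by $M_{xy}+M_{xy^*}$. This operation respects products and transposes, and it returns the original $K$. All the estimates persist, except that $W_{xx}$ acquires a term $O(\tau^{-1}e^{-c(n-x_1)})$. That term accounts for $B'$ in $\mathcal R$. ∎

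**Proposition 6.** *For admissible $\varphi$,*

$$\|P_{\tau t}\mathcal E(\varphi)-\mathcal E(\varphi_t)\|\lesssim\delta e^{-ct}\|\varphi\|_{C^4}.$$

*Proof.* We have

$$\frac d{ds}P_{\tau s}Q_{\varphi_{t-s}}=P_{\tau s}\big(\tau LQ_{\varphi_{t-s}}-Q_{D\Delta\varphi_{t-s}}\big).\tag{5.2}$$

Since $\beta(\varphi_{t-s})=0$, Lemma 5 bounds the modulus of this by $Ce^{-c(t-s)}\|\varphi\|_{C^4}P_{\tau s}\mathcal R$. Integrate over $[0,t/2]$ and $[t/2,t]$ separately and use (4.10). At the endpoints $s=0$ and $s=t$, replacing $Q$ by $\mathcal E$ costs $O(\varepsilon e^{-ct}\|\varphi\|_{C^4})$. ∎

### 5.2. Proof of Theorem 1

Let $m=\mathbb E(p-\bar p)$. The mean of $\zeta$ follows the damped flow, and a flip at $x$ changes $\zeta$ by $-2p_x\iota_x$. Itô's formula gives

$$\frac d{dt}\mathbb EQ(\zeta)=\mathbb E\,LQ(\zeta)+4\gamma\sum_{x\notin\mathfrak B}(\bar p_x^2+2\bar p_xm_x)Q(\iota_x)+4\sum_{x\in\mathfrak B}\gamma_xT_xQ(\iota_x).\tag{5.3}$$

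Apply this at time $s$ to $Q^s=P_{\tau t-s}\mathcal E(\varphi)$ and integrate. We obtain $n^d\mu_t(\varphi)=I_1+I_2+I_3+I_4$, where

$$\begin{aligned}I_1&=\mathbb EQ^0(\zeta(0)),&I_2&=4\gamma\int_0^{\tau t}\sum_{x\notin\mathfrak B}\bar p_x^2\,Q^s(\iota_x)\,ds,\\ I_3&=8\gamma\int_0^{\tau t}\sum_{x\notin\mathfrak B}\bar p_xm_x\,Q^s(\iota_x)\,ds,\quad&I_4&=4\int_0^{\tau t}\sum_{x\in\mathfrak B}\gamma_xT_x\,Q^s(\iota_x)\,ds.\end{aligned}\tag{5.4}$$

Normalize $\|\varphi\|_{C^4}=1$. We have $\mathcal E(\psi)(\iota_x)=\frac12\psi(x/n)$, and $\varphi_t$ vanishes on the bath faces. So Proposition 6 gives

$$n^{-d}I_1=\mu_0(\varphi_t)+O(\delta\mu_0(\Omega)),\qquad n^{-d}I_2=\int_0^t\sigma_s(\varphi_{t-s})\,ds+O(\delta\mathcal P).$$

By definition $|\bar p|^2\le\varepsilon^2n^d\mathcal P$. Together with (2.3), this gives

$$n^{-d}|I_3|\lesssim\varepsilon\frac\gamma{\gamma_0}\sqrt{\mathcal P\mu_0(\Omega)}\lesssim\delta\sqrt{\mathcal P\mu_0(\Omega)}.\tag{5.5}$$

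The baths inject too much energy for Proposition 6 to be applied directly to $I_4$, so we use duality. In the variables $Z=(K^{1/2}q,p)$ write $Q=\frac12Z\cdot\mathbf QZ$, and set $(Q,Q')=\frac12\operatorname{tr}\mathbf Q\mathbf Q'$. Then

$$|(Q,Q')|\le\operatorname{rank}(\mathbf Q)\,\|Q\|\,\|Q'\|,\qquad(Q,p_x^2)=2Q(\iota_x).$$

The Hamiltonian part of $L$ is antisymmetric for this product, and it changes sign under $p\mapsto-p$. The remaining part multiplies each monomial in $Z$ by a constant. Consequently $(P_tQ,Q')=(Q,P_tQ')$ for forms that are even in $p$, and

$$I_4=\Big(\mathcal E(\varphi),\int_0^{\tau t}P_s\beta(T_\circ)\,ds\Big).\tag{5.6}$$

Since $\Delta T_\circ=0$, Lemma 5 and (4.10) show that the integral equals $\mathcal E(T_\circ)-P_{\tau t}\mathcal E(T_\circ)$, up to $O(\delta T^*)$ in norm. Moving $P_{\tau t}$ back to the first factor and using Proposition 6, we find

$$I_4=\big(\mathcal E(\varphi-\varphi_t),\mathcal E(T_\circ)\big)+O(\delta T^*n^d).$$

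For diagonal matrices $\Phi,\Phi'$ given by $C^1$ functions, the commutators with $K$ are $O(1/n)$. Hence $(H_\Phi,H_{\Phi'})=\operatorname{tr}\Phi\Phi'+O(n^{d-1})$, and

$$n^{-d}I_4=\int_\Omega(\varphi-\varphi_t)T_\circ\,du+O(\delta T^*).$$

Comparison with (3.2) finishes the proof. ∎

## 6. Proof of the hydrodynamic limit

### 6.1. The mean profile

Since $\beta(T_\circ)\le-T^*LH$, the integral in (5.6) has norm at most $T^*$. Hence (5.4) with $\varphi=1$ and (4.10) bound $\mu_t(\Omega)$ uniformly in $n$ and $t$. By (3.3) and the Cauchy–Schwarz inequality, $\mathbb E\pi_t-\mu_t\to0$ in total variation, uniformly in $t$.

Let $\varphi$ be admissible. Replacing $\sigma_s$ by its period average in (3.2) costs $O(\theta_n/\tau)$. The family $(\varphi_t)_{t\ge0}$ decays exponentially and is relatively compact in $C(\Omega)$. Thus Theorem 1 gives (3.4). By density, (3.4) extends to all continuous $\varphi$ that vanish on the bath faces.

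It remains to exclude concentration at those faces. Let $0\le\chi\le1$ be smooth, equal to one within distance $r$ of them and to zero beyond distance $2r$. Let $\chi_t$ be its heat flow with Neumann conditions on both faces. Then $0\le\chi_t\lesssim r(1+t^{-1/2})$ and $\beta(\chi_t)\ge0$. So (5.2) gives the one-sided bound

$$P_{\tau t}\mathcal E(\chi)\le\min\big\{Cr(1+t^{-1/2})+C_r\delta,\ 2e^{-ct}\big\}H.$$

This controls $I_1$ and $I_2$ for the test function $\chi$, and (5.5) controls $I_3$. The form $\mathcal E(\chi)$ has rank $O(rn^d)$, so $I_4=O(rn^d)$. Therefore

$$\lim_{r\to0}\limsup_{n\to\infty}\sup_{t\ge t_0}\mu_t(\chi)=0.\tag{6.1}$$

Also $\sup_{t\ge t_0}T_t(\chi)\to0$ as $r\to0$, by (3.2). This proves (3.4).

For the kinetic energy, apply (5.3) to $Q=\frac12(q\cdot\Phi p+q\cdot\Phi\Gamma q)$. Here $Q(\iota_x)=0$ and $LQ=p\cdot\Phi p-H_\Phi$. Hence $n^{-d}\int_0^t\mathbb E\,LQ(\zeta(\tau s))\,ds=O(1/\tau)$, which completes (i).

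For (iii), take a subsequence along which $n\gamma\gamma_*\le C$ and the same bath has coupling $\gamma_*$. Give that bath temperature one and the other, if any, temperature zero. By (5.3),

$$\mathbb E\pi_t(\Omega)\le2\gamma_*\tau t/n\le2Ct .$$

But $T_t(\Omega)\ge c\sqrt t$ for small $t$, so (3.4) fails. ∎

### 6.2. Convergence in probability

In (ii) we have $\delta\lesssim\varepsilon$. By (6.1) it suffices to consider admissible $\varphi$. Theorem 1, applied conditionally on $z(0)$, shows that $\mathbb E[\pi_t(\varphi)\mid z(0)]\to T_t(\varphi)$ in probability.

It remains to prove concentration around the mean for any sequence of deterministic data with $H=O(n^d)$. Passing to subsequences, we may assume that $\pi_0$ and $\gamma$ converge. Put

$$h(s)=1+n^{-d}H(\zeta(\tau s)),\qquad g(s)=n^{-d}\max_xp_x^2(\tau s).$$

*Step 1: the variables $\int_0^th^3ds$ are tight.* Write $\zeta=\zeta'+z''$, using the same flips for both terms. Here $\zeta'$ corresponds to baths at temperature zero, and $z''$ is unforced and starts from zero.

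Given the flips, $z''$ is a centred Gaussian vector, as observed in [2]. Its covariance is at most that of the Gibbs measure at temperature $T^*$. So all moments of $n^{-d}H(z'')$ are bounded.

Define the linear form

$$\lambda_s(\zeta)=4\gamma\int_s^\infty\sum_{x\notin\mathfrak B}\bar p_x(r)m_x(r)\,dr,$$

where $m$ is the momentum of the damped flow started from $\zeta$ at time $s$. As in (5.5), $|\lambda_s|\lesssim\varepsilon n^{d/2}H^{1/2}$. Its drift cancels the mixed term of (5.3) for $Q=H$. Hence, for large $C$,

$$H(\zeta'(s))+\lambda_s(\zeta'(s))+Cn^d(1+t-s/\tau)$$

is a supermartingale on $[0,\tau t]$ that dominates $\frac12H(\zeta'(s))$. The maximal inequality completes this step.

*Step 2: $\mathbb E\int_0^tg\,ds\to0$.* The argument follows the pattern of the RAGE theorem. Let $\Lambda^\circ$ consist of the sites at distance at least $\sqrt n$ from both faces. By (i), the other sites carry mean energy $o(n^d)$ at each time $s>0$, and they can be discarded. Also $|\bar p|^2=o(n^d)$, so we may use the momenta of $\zeta$.

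Cut microscopic time into windows of fixed length $t_1$, and let $\zeta$ denote the state at the start of a window. By (5.3), removing the force and the bath noise within the window changes the solution by a vector of mean energy $O(t_1(|\bar p|^2+n^{d-1}))=o(n^d)$.

On $\Lambda^\circ$ we may further replace the dynamics by that of the closed crystal, with an error $o(1)H(\zeta)^{1/2}$. Indeed, the expansions of the two evolutions in the nearest-neighbour coupling agree there up to order $\sqrt n-2$.

The random propagator $U(r',r)$ of the closed crystal is orthogonal for the scalar product defined by $\langle z,z\rangle=2H(z)$, and $p_x=\langle z,\iota_x\rangle$. Let $x(r)$ be the first site of $\Lambda^\circ$ that maximizes $|\langle U(r,0)\zeta,\iota_x\rangle|$, and put $v_r=U(r,0)^{-1}\iota_{x(r)}$. Bounding the operator norm of $\int v_r\otimes v_r\,dr$ by its Hilbert–Schmidt norm gives

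$$\frac1{t_1}\int_0^{t_1}\langle\zeta,v_r\rangle^2dr\le2H(\zeta)\Big(\frac1{t_1^2}\iint\langle v_r,v_{r'}\rangle^4\,dr\,dr'\Big)^{1/4}.$$

For $r<r'$ we have $\langle v_r,v_{r'}\rangle^4\le\sum_y\langle U(r',r)\iota_{x(r)},\iota_y\rangle^4$, and $U(r',r)$ is independent of $x(r)$. By the same expansion, the expectation of this sum is $f(r'-r)+o(1)$. Here $f(r)=\mathbb E\sum_yp_y(r)^4$ for the crystal on $\mathbb Z^d$ started from $\iota_0$, with the limiting flip rate. It therefore suffices to show that the Cesàro means of $f$ vanish, and then to let $t_1\to\infty$.

Consider the Hilbert space of translation invariant $4$-tensors in the variables $Z$ that are square summable modulo translations. Then $f(r)=\langle v,e^{r(\mathcal A+\mathcal D)}v\rangle$ with $v=\sum_yp_y^4$. The Hamiltonian part $\mathcal A$ is bounded and antisymmetric. The flip part $\mathcal D$ is bounded, diagonal and nonpositive. Thus $\ker(\mathcal A+\mathcal D)\subset\ker\mathcal A$.

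In normal modes, $\mathcal A$ is multiplication by $i(\pm\omega(k^1)\pm\dots\pm\omega(k^4))$ on $\{k^1+\dots+k^4=0\}$. Each of these functions is analytic and not identically zero, so $\ker\mathcal A=0$. The mean ergodic theorem completes the step.

*Step 3: the martingale.* Let $Y_s$ be the conditional expectation of $\mathcal E(\varphi)(\zeta(\tau t))$ given the process up to time $\tau s$. By (5.4) started at time $\tau s$, by (5.5) and by Proposition 6,

$$Y_s=\mathcal E(\varphi_{t-s})(z)+Y'_s(z),\qquad z=z(\tau s).$$

Here $Y'_s$ is a polynomial of degree two with $|\nabla_pY_s'|^2\lesssim\varepsilon^2n^dh$ and $|\partial^2_{p_x}Y_s'|\lesssim\varepsilon$.

The first term is invariant under flips and does not involve the bath momenta. Since $\gamma\tau\varepsilon^2=1$, the predictable variation of $n^{-d}Y$ is at most $C\int_0^t(g+\varepsilon)h\,ds$. As $g\lesssim h$,

$$\int_0^t gh\,ds\lesssim\Big(\int_0^t g\,ds\Big)^{1/2}\Big(\int_0^t h^3ds\Big)^{1/2}.$$

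By Steps 1 and 2 the variation tends to zero in probability. By Lenglart's inequality, so does $n^{-d}(Y_t-Y_0)$. ∎

## 7. Computation of the work

We prove Theorem 3. Let $f=\mathbf 1_{A_n}$, and let $u_\ell$ solve

$$(K-\nu^2+2i\nu\Gamma)u_\ell=f,\qquad\nu=n^{-b}\nu_\ell.\tag{7.1}$$

The period average of $\sigma_t(\varphi)$ equals

$$n^{1-d}\sum_\ell2\gamma\nu_\ell^2|\hat{\mathcal F}(\ell)|^2\sum_x\varphi(x/n)|u_\ell(x)|^2.\tag{7.2}$$

In each case the formulas below give $\sup_\ell|u_\ell|^2=O(n^{d-1}/\gamma)$. It follows that $\mathcal P=O(1)$ and $n^{-d}H(\bar z)=O(n^{2b}\varepsilon^2)$, so (3.3) holds.

### 7.1. Fixed flip rate

Let $g_\nu$ be the kernel on $\mathbb Z^d$ with symbol $(\omega(k)^2-\nu^2+2i\gamma\nu)^{-1}$. It decays exponentially, uniformly in $\nu\in\mathbb R$.

In cases (a) and (b), extend $f$ periodically in the transverse directions. Then $g_\nu*f$ solves (7.1) up to an error $O((1+|\nu|)e^{-cn})$. The operator in (7.1) has an inverse of norm $O(1/\gamma_0)=O(n)$. To see this, take the real part of its quadratic form if $|\nu|\le\omega_0/2$, and the imaginary part otherwise.

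We may thus replace $u_\ell$ by $g_\nu*f$. (For large $|\nu|$ the real part gives $|u_\ell|\le|f|$ directly.) Since $|A_n|=O(n^{d-1})$, expression (7.2) becomes

$$\sum_y\kappa(y)\;n^{1-d}\sum_x\varphi(x/n)f(x)f(x+y)+o(1).\tag{7.3}$$

For a plane only the terms with $y_1=0$ survive, which proves (b).

In case (c), replace $f$ by the sum of $f$ and its reflection about $x_1=n+\frac12$, and take half of the sum over the doubled slab. This gives the density

$$\sum_{y_1=0}\kappa(y)+\sum_{y_1=2j+1}\kappa(y)=\mathbb W_j .$$

In case (a), a partition of unity lets us assume that the signed distance $\varrho$ to $\mathcal S$ is defined and $C^2$ near the support of $\varphi$. The measures

$$n^{1-d}\sum_x\delta_{(x/n,\;n\varrho(x/n))}$$

are locally bounded. Let $\lambda(du,ds)$ be a vague limit point. It is carried by $\mathcal S\times\mathbb R$.

Shifting $x$ by $y\in\mathbb Z^d$ shows that $\lambda$ is invariant under $(u,s)\mapsto(u,s+y\cdot\mathbf n(u))$. For continuous, compactly supported $\psi$, compute the limit of $n\int\psi(u,n\varrho(u))\,du$ in two ways: by cutting into cubes of side $1/n$, and by the coarea formula. This gives

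$$\int\lambda(du,ds)\int_{[0,1]^d}\psi(u,s+v\cdot\mathbf n(u))\,dv=\int_{\mathcal S}\int_{\mathbb R}\psi(u,s)\,ds\,dS(u).\tag{7.4}$$

Hence the points with a rational normal are $\lambda$-null. At every other point $\mathbb Z^d\cdot\mathbf n(u)$ is dense in $\mathbb R$, so the conditional measure in $s$ is a multiple of Lebesgue measure. By (7.4), $\lambda=dS\otimes ds$.

The normalized sum over $x$ in (7.3) therefore converges to

$$\int_{\mathcal S}\varphi\int_{\mathbb R}\mathbf 1_{\{|s|<1/2\}}\mathbf 1_{\{|s+y\cdot\mathbf n|<1/2\}}\,ds\,dS=\int_{\mathcal S}\varphi\,(1-|y\cdot\mathbf n|)_+\,dS.$$

Dominated convergence in $y$ proves (a).

### 7.2. Vanishing flip rate

In case (d), equation (7.1) is one-dimensional. If $\nu^2\notin[\omega_0^2,\omega_0^2+4]$, the real part of the operator is definite. The one-dimensional solutions are then bounded in $\ell^2$, and these frequencies contribute $O(\gamma)$ to (7.2).

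The remaining frequencies are finite in number. Take $\nu>0$ with $\nu^2=\omega_0^2+2-2\cos k$, where $0<k<\pi$. Let $\lambda$ be the root with $|\lambda|<1$ of $\lambda+\lambda^{-1}=2\cos k+2i\gamma\nu$. Taking imaginary parts gives

$$\lambda^{-1}\to e^{ik},\qquad1-|\lambda|^2\sim\frac{2\gamma\nu}{\sin k}.$$

With $j_0=[n\bar u]$, the solution has the form

$$u(j)=\frac{\lambda^{|j-j_0|}+C_-\lambda^j+C_+\lambda^{n-j}}{\lambda^{-1}-\lambda}.$$

The boundary equations read $u(-1)=\beta_-u(0)$ and $u(n+1)=\beta_+u(n)$. Here $\beta_\pm=1-2i\nu(\gamma_\pm-\gamma)$, with $\beta_+=1$ at an insulated face. We have $\operatorname{Im}(\lambda^{-1}-\beta_\pm)\ge\sin k-o(1)$. Since $n\gamma\to\infty$, both $|\lambda|^{j_0}$ and $|\lambda|^{n-j_0}$ tend to zero. Therefore $C_\pm\to0$.

The main term is concentrated within $O(1/\gamma)=o(n)$ sites of $j_0$, so

$$2\gamma\nu^2\sum_j\varphi(j/n)|u(j)|^2\to\frac{\nu}{2\sin k}\,\varphi(\bar u).$$

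Finally $4\sin^2k=(\nu^2-\omega_0^2)(\omega_0^2+4-\nu^2)$, and negative frequencies follow by conjugation. This proves (d). ∎
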